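\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dv}{{\rm div}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf O6-plane backreaction with Romans mass to all orders}

\vskip .4in
{\bf Abstract}
\end{center}

The supersymmetric AdS$_4$ vacua of massive IIA on Calabi--Yau orientifolds are known exactly in ten dimensions only when the O6-planes are smeared. Their localization has been carried out to first order at large volume, and to second order in one toroidal model. Here we construct solutions of the full nonlinear equations. We rewrite the relevant branch of the supersymmetry conditions as two equations for a function and a closed three-form on a symplectic manifold, and prove that the Bianchi identity for $F_4$ is redundant on this branch. On a Calabi--Yau with finite fundamental group, we confine the sources to an arbitrary neighborhood of the O6--D6 locus, and obtain an exact solution as a convergent power series. On toroidal orientifolds, with intersections allowed, we confine them to tubes parametrically thinner than the string length. The solutions are compact, weakly coupled, scale separated, and free of sources outside the tubes.

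\tableofcontents

\section{Introduction}

Most arguments for string vacua with small extra dimensions rely on four-dimensional effective theory. A much studied example is the family of supersymmetric AdS$_4$ vacua of DeWolfe, Giryavets, Kachru and Taylor (DGKT) \cite{dgkt}. It uses a Calabi--Yau with O6-planes, Romans mass $F_0$, and fluxes $H$ and $F_4$. If the internal space has size $L\gg1$ in string units, the coupling is $g_s\sim L^{-3}$ and the AdS radius is of order $L^3$.

The ten-dimensional description is harder to come by, because of the O6-planes. There is an exact solution if their charge is spread uniformly over the internal space \cite{abv}, but an orientifold is tied to the fixed locus of an involution. In flat space, and for $F_0=0$, its metric is
\begin{equation}\label{o6}
ds^2=Z^{-1/2}dx_\parallel^2+Z^{1/2}dx_\perp^2\ ,\qquad Z=1-\frac{r_0}{r}\ ,\qquad r_0\sim g_sl_s\ .
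\end{equation}
This has a hole for $r<r_0$. At weak coupling supergravity fails well outside the hole, since the curvature $r_0/r^3$ reaches the string scale at $r\sim g_s^{1/3}l_s$. What one can ask of supergravity is thus an exact solution outside thin tubes that carry the O6 charge.

Saracco and Tomasiello \cite{st} approached the problem with SU(3)$\times$SU(3) structures. They deformed O6--D6 Minkowski solutions to first order in $F_0$, and found numerical evidence for a non-compact solution around a single O6, in which the hole is absent. That solution lies on a branch where $H$ is exact, and so it cannot describe DGKT globally \cite{mpqt}. The appropriate branch is the ``special'' one of \cite{st}, where the local analysis of \cite{dt} indicates that the singularity is not smoothed out.

The compact problem has been studied in an expansion in $\epsilon\sim L^{-4}$. The first order was found in \cite{junghans,mpqt}, and integral constraints at second order were derived in \cite{emelin}. Recently Aikot and Wrase \cite{aw} obtained the second-order fields on $T^6/(\mathbb Z_2\times\mathbb Z_2)$, using heat-kernel regularized sources, and checked the supersymmetry conditions visible at that order. To our knowledge it has remained open whether an obstruction appears at a higher order, and whether any exact solution lies behind the expansion.

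In this paper we construct such exact solutions. Our two main results are the following.
\begin{itemize}
\item Start from a smeared solution on a Calabi--Yau with finite fundamental group, or on $T^6/(\mathbb Z_2\times\mathbb Z_2)$, and choose any neighborhood of the O6--D6 locus. For $L$ large there is an exact supersymmetric solution whose sources lie in that neighborhood and have the correct charges. It is a \emph{convergent} power series in $\epsilon$.
\item On toroidal orientifolds, including the original model of \cite{dgkt}, there are exact solutions whose sources lie in tubes of proper radius of order $g_s^{\,\nu}l_s$, for any $0<\nu<1/3$. The O6-planes may intersect.
\end{itemize}
Precise statements are at the end of sections \ref{sec:gen} and \ref{sub:fix}. The second result comes arbitrarily close, in the exponent, to the distance at which (\ref{o6}) stops being reliable.

Inside the tubes our source is a continuous form rather than a delta function. We make no claim about the hole, or about string corrections. The fluxes $F_0$ and $H$ are exactly quantized, while $L$ and the K\"ahler class are left as continuous parameters: we do not impose the quantization of $F_4$ that would discretize them.

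\bigskip

Sections \ref{sec:susy} and \ref{sec:smeared} review the supersymmetry conditions and the smeared solution. In section \ref{sec:sympl} we take $H$ itself as the geometric variable. The system then becomes an extension of the massless one of Tseng and Yau \cite{ty}. A Noether identity shows that the Bianchi identity for $F_4$ is automatic; this was shown in \cite{st} for the generic branch, and left open for the special one. The same identity forces the source to obey a constraint that depends on the unknown $H$.

In section \ref{sec:large} we make the equations elliptic by a gauge-fixing term, which we show to vanish on solutions. This is a version of DeTurck's trick \cite{deturck}; related arguments appear for massless IIA without sources in \cite{fhn,fppz}. What remains is to satisfy the constraint on the source without enlarging its support. We do so in section \ref{sec:gen} with compactly supported corrections, in the spirit of Corvino's gluing \cite{corvino}. In section \ref{sec:tori} we use instead a superposition of calibrated tori, obtained by the method of McLean \cite{mclean}. Appendix \ref{app} collects some algebra.

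\section{Supersymmetry}\label{sec:susy}

This section recalls the equations we have to solve. We follow the conventions of \cite{st} and set $l_s=1$.

\subsection{Pure spinor equations}

The metric is $e^{2A}ds^2_{{\rm AdS}_4}+ds^2_6$, with cosmological constant $-3\mu^2$ and $\mu>0$. Supersymmetry is equivalent to the existence of a compatible pair of pure spinors $\Phi_\pm$ and of a closed three-form $H$ on the internal space $M_6$, such that \cite{gmpt,reform}
\begin{equation}\label{ps}
d_H\Phi_+=-2\mu e^{-A}\re\Phi_-\ ,\qquad
F={\cal J}_+\cdot d_H(e^{-3A}\im\Phi_-)+5\mu e^{-4A}\re\Phi_+\ .
\end{equation}
Here $d_H=d-H\wedge$, $F$ is the sum of the internal RR fluxes, and ${\cal J}_+\cdot$ is an algebraic operator determined by $\Phi_+$. The pair $\Phi_\pm$ also determines the metric, the dilaton and a two-form $B$. The physical fluxes are $H+dB$ and $e^{B}\wedge F$.

We take $F_0>0$, and write the Bianchi identities as
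\begin{equation}\label{bianchi}
dF_0=0\ ,\qquad dF_2=F_0(H-S)\ ,\qquad dF_4=H\wedge F_2\ ,
\end{equation}
so that $-F_0S$ is the O6--D6 current. Wherever $S=0$, (\ref{ps}) and (\ref{bianchi}) imply all the source-free equations of motion \cite{kt}.

\subsection{The special branch}

On this branch the zero-form part $\rho>0$ of $\Phi_+$ is real:
\begin{equation}\label{pair}
\begin{gathered}
\Phi_+=\rho\,e^{-iJ}\ ,\qquad \Phi_-=\rho\,v\wedge e^{i\omega_\psi}\ ,\\
J=\frac{j}{c}+\frac i2\cot^2\!\psi\;v\wedge\bar v\ ,\qquad
\omega_\psi=\frac1{\sin\psi}\Big(\re\omega_2+\frac ic\,\im\omega_2\Big)\ ,
\end{gathered}
\end{equation}
where $c\equiv\cos\psi$, $v$ is a complex one-form, and $(j,\omega_2)$ is an SU(2) structure with metric $g_4$. The NSNS fields are
\begin{equation}\label{ns}
ds_6^2=g_4+\cot^2\!\psi\;v\bar v\ ,\qquad e^\phi=\frac{c\,e^{3A}}\rho\ ,\qquad B=\tan\psi\,\im\omega_2\ .
\end{equation}
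The components of (\ref{ps}) are given in \cite[Sec.~5.2]{st} and \cite[(2.20)--(2.22)]{mpqt}. The first equation is equivalent to
\begin{equation}\label{geom}
d\log\rho=-2\mu e^{-A}\re v\ ,\qquad d(\rho J)=0\ ,\qquad H=2\mu e^{-A}\re(iv\wedge\omega_\psi)\ .
\end{equation}
Let $G_1=\rho e^{-3A}\im v$ and $G_3=\rho e^{-3A}\im(iv\wedge\omega_\psi)$, so that $e^{-3A}\im\Phi_-=G_1+G_3+\frac12G_1\wedge J^2$. The second equation then gives
\begin{equation}\label{flux}
\begin{gathered}
F_0=-\Lambda_JdG_1+5\mu\rho e^{-4A}\ ,\qquad F_2=-\Lambda_J(dG_3-H\wedge G_1)\ ,\\
F_4=\big(\tfrac12F_0-\mu\rho e^{-4A}\big)J^2+J\wedge dG_1\ ,\qquad F_6=0\ .
\end{gathered}
\end{equation}
Here $\Lambda_J$ is contraction with $J^{-1}$, normalized by $\Lambda_JJ=3$.

\section{Smeared solution}\label{sec:smeared}

We now describe the solution we are going to deform \cite{dgkt,abv}, and fix the assumptions used in the rest of the paper.

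Let $M_6$ be a compact Calabi--Yau, possibly a flat torus. It has K\"ahler form $\omega$, Ricci-flat metric $g_0$, and a holomorphic three-form with $\re\Omega_0\wedge\im\Omega_0=4\,\vol$, where $\vol=\omega^3/6$. We set $H_0\equiv\re\Omega_0$. The sources wrap finitely many compact special Lagrangian submanifolds $\Sigma_p$, calibrated by $\im\Omega_0$, which may intersect. Their total current is
\begin{equation}
\delta=\sum_pn_p\,\delta_{\Sigma_p}\ ,\qquad \omega\wedge\delta=H_0\wedge\delta=0\ ,
\end{equation}
where $\int\delta_\Sigma\wedge\gamma=\int_\Sigma\gamma$. The weight $n_p$ is positive for an O6 and negative for a D6. We assume the tadpole condition
\begin{equation}\label{tadpole}
[\delta]=[H_0]\ \in H^3(M_6,\mathbb R)\ .
\end{equation}
We work on the covering space. The orientifold and orbifold group $\Gamma$ is a finite group of isometries, each of which either preserves $\omega$, $H_0$ and $\delta$, or reverses all three.

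The smeared solution has $S=H=H_0$, $F_2=0$, and
\begin{equation}\label{smeared}
ds_6^2=L^2g_0\ ,\quad \mu e^{-A}=\frac1{2L^3}\ ,\quad e^\phi=g_s\equiv\frac5{2F_0L^3}\ ,\quad F_4=\frac3{10}F_0L^4\omega^2\ ,
\end{equation}
for any $L$. The first correction at large $L$ \cite{junghans,mpqt} is governed by the three-form
\begin{equation}\label{K}
K\equiv\Delta^{-1}(H_0-\delta)\ .
\end{equation}
Throughout, $\Delta=dd^\dagger+d^\dagger d$ is the Laplacian of $g_0$, and $\Delta^{-1}$ is its Green operator. The form $K$ is smooth away from $\Sigma\equiv\cup_p\Sigma_p$ and diverges on it.

\section{The special branch in symplectic variables}\label{sec:sympl}

The variables in (\ref{pair}) degenerate where $d\rho=0$, which must happen somewhere on a compact space. We will replace them with a symplectic form, $H$ and $\rho$. This section is general and does not use a Calabi--Yau metric.

\subsection{Geometry}

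Define
\begin{equation}\label{zeta}
\zeta=\sqrt{\rho c}\,\cot\psi\Big(\frac{\re v}c+i\,\im v\Big)\ ,\quad
\omega=\rho J=\frac\rho c\,j+\frac i2\zeta\wedge\bar\zeta\ ,\quad
\Omega=i\,\frac\rho c\,\zeta\wedge\omega_2\ .
\end{equation}
Then $(\omega,\Omega)$ is an SU(3) structure. We call its metric $g$ and its almost complex structure $I$, with $I\,\re\zeta=\im\zeta$. Norms and gradients will refer to $g$. The equations (\ref{geom}) become
\begin{equation}\label{dict}
d\omega=0\ ,\quad H=k\,\re\Omega\ ,\quad d\rho=-k\rho^2\sin\psi\,\re\zeta\ ;\qquad k\equiv\frac{2\mu e^{-A}}{\sqrt{\rho^3c}}\ .
\end{equation}

A three-form $\gamma$ is called primitive if $\omega\wedge\gamma=0$. We call $H$ \emph{positive} if it equals $k\,\re\Omega$ for some function $k>0$ and SU(3) structure $(\omega,\Omega)$. Positivity is an open condition on primitive forms, and $k$, $\Omega$, $g$, $I$ are analytic pointwise functions of $(\omega,H)$ \cite{hitchin}. We set
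\begin{equation}
\hat H\equiv k^3\,\im\Omega\ ,\qquad \iota_{X_f}\omega\equiv df\ .
\end{equation}

We can now read (\ref{dict}) backwards. Take any symplectic $\omega$, any closed positive $H$, and any $\rho>0$ with $|d\rho|<k\rho^2$. Then
\begin{equation}\label{psiA}
\sin\psi=\frac{|d\rho|}{k\rho^2}\ ,\qquad 4\mu^2e^{-2A}=k^2\rho^3c
\end{equation}
define $\psi$ and $A$. Where $d\rho\ne0$, (\ref{dict}) and (\ref{zeta}) define $\zeta$, $v$, $j$, $\omega_2$, and these solve (\ref{geom}). Substituting in (\ref{ns}) gives
\begin{equation}\label{metric}
ds_6^2=\frac c\rho\,g+\frac{(Id\rho)^2}{k^2\rho^5c}\ ,\qquad B=\frac{\iota_{\nabla\rho}H}{k^2\rho^3}\ .
\end{equation}
In the same way $8\mu^3G_1=k^3\rho^5\sin\psi\,\im\zeta$, and
\[
8\mu^3G_3=\frac{k^3\rho^5}{c}\big(c^2\,\re\zeta\wedge\re\omega_2-\im\zeta\wedge\im\omega_2\big)\ .
\]
Using $c^2=1-\sin^2\psi$ and (\ref{A2}), these become
\begin{equation}\label{G}
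8\mu^3G_1=-k^2\rho^3Id\rho\ ,\qquad 8\mu^3G_3=\rho^4\hat H-d\rho\wedge\iota_{X_\rho}H\ .
\end{equation}

The fields $c$, $A$, $ds_6^2$, $B$, $G_1$, $G_3$ and $\re\Phi_-=-e^Ad_H\Phi_+/2\mu$ are smooth functions of $(H,\rho,d\rho)$, also at $d\rho=0$. At such a point $\Phi_-=\rho^{-1/2}\Omega$, which together with $\Phi_+$ is the compatible pair of an SU(3) structure. The expressions for the fluxes extend there by continuity, as one sees by adding locally a small linear function to $\rho$. So every triple $(\omega,H,\rho)$ as above gives a solution of (\ref{ps}) on all of $M_6$, and only the Bianchi identities are left.

\subsection{Flux}

Let $\Lambda$ be contraction with $\omega^{-1}$, so that $\Lambda_J=\rho\Lambda$. We introduce
\begin{equation}\label{defs}
\begin{split}
{\cal L}&=\tfrac12\rho^5k^4-\tfrac12\rho k^2|d\rho|^2=8\mu^4e^{-4A}/\rho\ ,\\
E&=\dv(\rho k^2\nabla\rho)-\tfrac12k^2|d\rho|^2+\tfrac52\rho^4k^4\ ,\\
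\Theta&=\rho^5\hat H-\rho\,d\rho\wedge\iota_{X_\rho}H\ .
\end{split}
\end{equation}
The form $\Theta$ is primitive by (\ref{A1}). Inserting (\ref{G}) in (\ref{flux}), and using (\ref{A4}) and (\ref{A2}), we find
\begin{subequations}\label{F}
\begin{align}
8\mu^3F_0&=\rho\,\dv(\rho^3k^2\nabla\rho)+5\rho^2{\cal L}=\rho^3E\ ,\\
8\mu^3F_2&=-\rho\Lambda\big[d(\rho^4\hat H)+d\rho\wedge d\iota_{X_\rho}H+\rho^3d\rho\wedge\hat H\big]=-\Lambda d\Theta\ ,\\
8\mu^3F_4&=\big(\tfrac12\rho E-{\cal L}\big)\omega^2-\rho^{-1}\omega\wedge d(\rho^3k^2Id\rho)\ .\label{F4}
\end{align}
\end{subequations}
The first two identities in (\ref{bianchi}) are therefore
\begin{equation}\label{system}
\rho^3E=8\mu^3F_0={\rm const}\ ,\qquad D\Theta=8\mu^3F_0\,(S-H)\ ;\qquad D\equiv d\Lambda d\ .
\end{equation}

We will often use the following fact. If $\gamma$ is a primitive three-form, then $\omega\wedge d\gamma=0$. Hence $d\gamma=\omega\wedge\Lambda d\gamma$, with $\Lambda d\gamma$ a primitive two-form. Applying $d$ shows that $D\gamma$ is primitive as well as exact.

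\subsection{The Bianchi identity for $F_4$}

We claim that, for any symplectic $\omega$, closed positive $H$ and function $\rho$,
\begin{equation}\label{noether}
H\wedge\Lambda d\Theta=E\,d\rho\wedge\omega^2+d\,\Xi\ ,\qquad
\Xi\equiv{\cal L}\,\omega^2+\rho k^2\,d\rho\wedge Id\rho\wedge\omega\ .
\end{equation}

This is the Noether identity of ${\cal L}$ under diffeomorphisms. To derive it, recall from \cite{hitchin} that the volume form $\varphi(H)=k^2\vol$ depends on $H$ alone, and that an arbitrary variation $\dot H$ changes it by $\frac12\dot H\wedge k\,\im\Omega$. By (\ref{A3}),
\begin{equation}\label{lag}
{\cal L}\,\vol=\frac12\rho^5\,\frac{\varphi(H)^2}{\vol}+\frac14\rho\,d\rho\wedge\iota_{X_\rho}H\wedge H\ .
\end{equation}
The right hand side makes sense even when $\omega\wedge H\neq0$, so we may vary the three fields independently.
\begin{itemize}
\item Varying $\rho$ gives $\dot\rho\,E\,\vol$, up to an exact form.
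\item Varying $H$ gives $\frac12\dot H\wedge\Theta$. The two contributions from the last term of (\ref{lag}) are equal, as one sees by contracting the vanishing seven-form $d\rho\wedge\dot H\wedge H$ with $X_\rho$.
\item Varying $\omega$ changes $\vol$ by $(\Lambda\dot\omega)\vol$, and $X_\rho$ according to $\iota_{\dot X_\rho}\omega=-\iota_{X_\rho}\dot\omega$. By (\ref{A3}) and (\ref{A5}), the result is
\[
\big[-\tfrac12\rho^5k^4\Lambda\dot\omega+\tfrac12\rho k^2\,\dot\omega(X_\rho,\nabla\rho)\big]\vol=-\tfrac12\dot\omega\wedge\Xi\ .
\]
\end{itemize}
Now let the variation be the Lie derivative along a compactly supported vector $V$, and put $\beta=\iota_V\omega$. Then $\dot\omega=d\beta$, $\dot H=d\iota_VH$, and $\dot\rho\,\vol=-\frac12\beta\wedge d\rho\wedge\omega^2$. By (\ref{A1}),
\[
\int\dot H\wedge\Theta=-\int\iota_VH\wedge\omega\wedge\Lambda d\Theta=\int\beta\wedge H\wedge\Lambda d\Theta\ .
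\]
The total variation of $\int{\cal L}\,\vol$ vanishes, so
\[
\int\beta\wedge\big(H\wedge\Lambda d\Theta-E\,d\rho\wedge\omega^2-d\,\Xi\big)=0\ .
\]
Since $\beta$ is arbitrary, (\ref{noether}) follows. Mollifying in Darboux coordinates extends it to $H\in C^1$ and $\rho\in C^2$.

Suppose now that $\rho^3E$ is constant. Then $d(\frac12\rho E)=-E\,d\rho$, and the exterior derivative of (\ref{F4}) is minus the right hand side of (\ref{noether}). We conclude that
\begin{equation}\label{redundant}
dF_0=0\quad\Rightarrow\quad dF_4=H\wedge F_2\ .
\end{equation}
Thus (\ref{system}) is the whole system. Moreover $H\wedge\Lambda d\Theta$ is exact, so that $H\wedge D\Theta=0$. A solution of (\ref{system}) can then exist only if the source obeys
\begin{equation}\label{constraint}
dS=0\ ,\qquad\omega\wedge S=0\ ,\qquad H\wedge S=0\ .
\end{equation}
The last condition contains the unknown $H$. For this reason we will not prescribe the source profile, but determine it together with the solution.

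\section{Large volume}\label{sec:large}

We now return to the Calabi--Yau of section \ref{sec:smeared}. We will bring (\ref{system}) to a form whose linearization around the smeared solution is invertible.

\subsection{Rescaling}

We take the symplectic form of section \ref{sec:sympl} to be $L^2\omega$, with $\omega$ the K\"ahler form. From now on $k$, $g$, $\hat H$, $\Lambda$, $D$ and $X_f$ are computed from $\omega$. In the earlier formulas this amounts to
\[
k\to L^{-3}k\ ,\quad g\to L^2g\ ,\quad \hat H\to L^{-6}\hat H\ ,\quad (\Lambda,X_f)\to L^{-2}(\Lambda,X_f)\ .
\]
We also set
\begin{equation}
\epsilon=\frac5{2L^4}\ ,\qquad\rho=1+\epsilon q\ ,\qquad 8\mu^3F_0=\frac{5m}{2L^{12}}\ ,\qquad H=H_0+\eta\ .
\end{equation}
The unknowns are an exact primitive three-form $\eta$, a function $q$ of zero mean, and a constant $m$. The system (\ref{system}) becomes
\begin{subequations}\label{sys}
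\begin{gather}
\dv(\rho k^2\nabla q)-\tfrac\epsilon2k^2|dq|^2+\rho^4k^4=m\rho^{-3}\ ,\label{sysq}\\
D\Theta_\epsilon=\epsilon m\,(S-H)\ ,\qquad\Theta_\epsilon\equiv\rho^5\hat H-\tfrac52\epsilon\rho\,dq\wedge\iota_{X_q}H\ .\label{sysH}
\end{gather}
\end{subequations}
No approximation has been made. The physical fields are
\begin{equation}\label{phys}
\begin{gathered}
ds_6^2=L^2\Big[\frac c\rho\,g+\frac{5\epsilon\,(Idq)^2}{2k^2\rho^5c}\Big]\ ,\qquad c^2=1-\frac{5\epsilon|dq|^2}{2k^2\rho^4}\ ,\\
\mu e^{-A}=\frac{k\sqrt{\rho^3c}}{2L^3}\ ,\qquad e^\phi=\frac{m\,g_s}{k^3\sqrt{\rho^{11}c}}\ ,\qquad F_2=-\frac{F_0}{\epsilon m}\Lambda d\Theta_\epsilon\ .
\end{gathered}
\end{equation}
For $\eta=q=0$ and $m=1$ we recover (\ref{smeared}). Since $\eta$ is exact and $B$ is globally defined, the NSNS flux stays in the class $[H_0]$.

As a check, take flat coordinates with $\Omega_0=i\,dz^1\wedge dz^2\wedge dz^3$, where $z=x+iy$, and let $\eta=(Z(y)-1)\,d^3y$. One finds $k^4=Z$, $g=Z^{-1/2}dx^2+Z^{1/2}dy^2$, and $D\hat H=(\partial_y^2Z)\,d^3y$. Keeping only $\hat H$ and a source $n\delta^3(y)d^3y$ in (\ref{sysH}) gives $Z=1-\epsilon n/4\pi|y|$, which is (\ref{o6}).

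\subsection{Linearization}

A primitive three-form decomposes as
\begin{equation}
\eta=\eta_\Omega+\re\chi\ ,\qquad\eta_\Omega=a\,\re\Omega_0+b\,\im\Omega_0\ ,
\end{equation}
with $\chi$ primitive of type $(2,1)$. The functions $a=a(\eta)$ and $b=b(\eta)$ satisfy $4a\,\vol=\eta\wedge\im\Omega_0$ and $4b\,\vol=H_0\wedge\eta$. They have zero mean if $\eta$ is exact. Since $\omega$ and $\Omega_0$ are parallel, $\Delta$ and $\Delta^{-1}$ preserve primitivity and this decomposition.

To first order, $a$ rescales $k$, $b$ rotates the phase of $\Omega$, and $\chi$ shifts $\Omega$ by $\chi$. Using (\ref{A6}), the derivative of $\hat H$ at $H_0$ is then
\begin{equation}\label{Hprime}
\hat H'(\eta)=3a\,\im\Omega_0-b\,\re\Omega_0+\im\chi=-*\eta+4*\eta_\Omega+2bH_0\ .
\end{equation}

Let $\eta$ be closed, so that $\bar\partial\eta^{3,0}+\partial\eta^{2,1}=0$. Then
\[
(d*\eta)^{3,1}=-i\bar\partial\eta^{3,0}+i\partial\eta^{2,1}=2\,(d*\eta_\Omega)^{3,1}\ .
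\]
Hence the $(2,0)+(0,2)$ part of $P\equiv\Lambda d*\eta$ is $P'=2\Lambda d*\eta_\Omega$. On the other hand, (\ref{A6}) gives $d^\dagger\eta=-*(\omega\wedge P)=P-2P'$. It follows that $\Lambda d(*\eta-4*\eta_\Omega)=d^\dagger\eta$. Comparing with (\ref{Hprime}),
\begin{equation}\label{lin}
D\big(\hat H'(\eta)-2b(\eta)H_0\big)=-\Delta\eta\qquad\text{for $\eta$ closed and primitive.}
\end{equation}
An analogous formula, with a different gauge fixing, was obtained for the Type IIA flow in \cite{fppz}.

\subsection{Gauge fixing}\label{sub:gauge}

The term with $b$ in (\ref{lin}) reflects invariance under Hamiltonian diffeomorphisms. It suggests replacing (\ref{sysH}) with
\begin{equation}\label{gf}
D(\Theta_\epsilon-2WH)=\epsilon m\,(S-H)\ ,
\end{equation}
where $W$ is $b(\eta)$ minus a fixed smooth function.

Suppose that (\ref{sysq}) and (\ref{gf}) hold, the latter weakly. Suppose also that $H,W\in C^1$, $q\in C^2$, $S\in C^0$, and $H\wedge S=0$. Wedge (\ref{gf}) with $WH$ and integrate. The right hand side drops out, leaving
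\[
\int dW\wedge H\wedge\Lambda d\Theta_\epsilon=2\int dW\wedge H\wedge\Lambda(dW\wedge H)=4\int k^2|dW|^2\,\vol\ ,
\]
where we used (\ref{A1}) and (\ref{A3}). The first integral is zero, because (\ref{sysq}) makes $H\wedge\Lambda d\Theta_\epsilon$ exact. So $W$ is constant and $D(WH)=0$. Therefore
\begin{equation}\label{remove}
\text{(\ref{sysq}), (\ref{gf}) and }H\wedge S=0\quad\Rightarrow\quad\text{(\ref{sysH})}\ .
\end{equation}

The gauge fixing also gives regularity. Consider (\ref{gf}) together with the exterior derivative of (\ref{sysq}). This is a second-order system in divergence form for $(\eta,dq)$. By (\ref{lin}), its principal part is close to the Laplacian when $\eta$, $q$, $dq$ and $\epsilon$ are small. Interior Schauder estimates then show that a small solution with $(\eta,dq)\in C^{1,\alpha}$ is smooth outside the support of $S$.

\section{A general deformation to all orders}\label{sec:gen}

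In this section we confine the source to a $\Gamma$-invariant open set $U\supset\Sigma$ with smooth boundary. We need one property of $U$:
\begin{equation}\label{nokill}
\text{a function $u$ on $U$ with $L_{X_u}H_0=0$ is locally constant.}
\end{equation}
Such an $X_u$ preserves $\omega$ and $H_0$, so it is a Killing vector of $g_0$. There are two cases in which this implies (\ref{nokill}).

First, let $\pi_1(M_6)$ be finite. A germ of a Killing vector on a simply connected analytic Riemannian manifold extends globally \cite{nomizu}. The universal cover of $M_6$ is Ricci-flat, hence analytic, and it is compact with $b_1=0$. By Bochner's theorem it has no Killing vectors. So (\ref{nokill}) holds for every $U$.

Second, let $M_6=T^6$, and let the $\Sigma_p$ be flat tori whose union is connected and whose tangent spaces span $\mathbb R^6$. This is the case for the O6-planes of $T^6/(\mathbb Z_2\times\mathbb Z_2)$. We may take $U$ connected. Then $\nabla X_u$ is a constant matrix. It annihilates each $T\Sigma_p$, because $X_u$ is single-valued, and so it vanishes. Thus $du$ is a constant one-form. It is exact on each $\Sigma_p$, so it vanishes too.

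\subsection{First order}

We begin by smoothing $K$ inside $U$. By (\ref{tadpole}), $K$ is exact and primitive. Since $H_0\wedge\delta=0$, it also has $b(K)=0$. So (\ref{lin}) gives $D\hat H'(K)=\delta-H_0$. Applied to $\Delta^{-1}K$, the same formula shows that $K=D\xi$, for a primitive current $\xi$ which is smooth away from $\Sigma$.

Choose an invariant cutoff function $f$, compactly supported in $U$ and equal to one near $\Sigma$. Define
\begin{equation}
\tilde K=D\big((1-f)\xi\big)\ ,\qquad S_0=H_0+D\hat H'(\tilde K)=\delta-D\hat H'\big(D(f\xi)\big)\ .
\end{equation}
The first expression for $S_0$ shows that it is smooth, closed and primitive. The second shows that it is supported in $U$. Finally, (\ref{noether}) with $\rho=1$ implies $H\wedge D\hat H=0$ for all closed positive $H$. Linearizing this at $H_0$ gives $H_0\wedge S_0=0$.

\subsection{Correcting the source}

At higher orders we take
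\begin{equation}
S=S_0+D\gamma\ ,
\end{equation}
with $\gamma$ primitive and supported in $\bar U$. This preserves the charges and the first two conditions in (\ref{constraint}). To impose the third, we have to invert the operator
\begin{equation}
{\cal P}\gamma\equiv H_0\wedge D\gamma\ .
\end{equation}

Fix an integer $s\ge6$, and let $\gamma$ range over forms of Sobolev class ${\sf H}^s$. Let ${\cal Y}$ be the space of six-forms of class ${\sf H}^{s-2}$ that are supported in $\bar U$ and have zero integral on each component of $U$. We will show that ${\cal P}$ maps onto ${\cal Y}$.

Integrating by parts and using (\ref{A1}),
\begin{equation}
\int u\,{\cal P}\gamma=\int du\wedge H_0\wedge\Lambda d\gamma=-\int\iota_{X_u}H_0\wedge d\gamma=\int L_{X_u}H_0\wedge\gamma\ .
\end{equation}
The wedge pairing of primitive three-forms is non-degenerate. So the transpose of ${\cal P}$ is the map ${\cal P}^tu=L_{X_u}H_0$, from ${\sf H}^{2-s}(U)$ to ${\sf H}^{-s}(U)$.

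The $(2,1)$ part of ${\cal P}^tu$ is a non-zero multiple of $\nabla_{\bar a}\nabla_{\bar b}u$ contracted with $\Omega_0$. Hence ${\cal P}^tu$ determines $\nabla_{\bar a}\nabla_{\bar b}u$ and its conjugate algebraically. Now every third derivative of $u$ has either two holomorphic or two antiholomorphic indices. Commuting derivatives, we can thus write $\nabla^3u$ as a linear combination of $\nabla{\cal P}^tu$ and $\nabla u$, with smooth coefficients.

We combine this with Ne\v cas' inequality \cite{necas}. On a bounded Lipschitz domain, and for every integer $l$, it reads
\[
\|u\|_{{\sf H}^l}\le C\big(\|\nabla u\|_{{\sf H}^{l-1}}+\|u\|_{{\sf H}^{l-1}}\big)\ .
\]
It carries over to $U$ by a partition of unity. Applying it three times,
\begin{equation}
\|u\|_{{\sf H}^{2-s}(U)}\le C\big(\|{\cal P}^tu\|_{{\sf H}^{-s}(U)}+\|u\|_{{\sf H}^{1-s}(U)}\big)\ .
\end{equation}
The inclusion ${\sf H}^{2-s}(U)\subset{\sf H}^{1-s}(U)$ is compact, so ${\cal P}^t$ has closed range. Then ${\cal P}$ has closed range too, equal to the annihilator of $\ker{\cal P}^t$.

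An element $u$ of this kernel is harmonic, because the $(3,0)$ part of ${\cal P}^tu$ is a multiple of $\Delta u\,\Omega_0$. It is therefore smooth, and by (\ref{nokill}) it is locally constant. So the range of ${\cal P}$ is ${\cal Y}$. From now on we restrict $\gamma$ to the orthogonal complement of $\ker{\cal P}$, where ${\cal P}$ is an isomorphism.

\subsection{Full solution}

We take $W=b(\eta-\epsilon\tilde K)$, and solve (\ref{gf}), (\ref{sysq}) and $H\wedge S=0$ together. The unknowns are $\eta\in{\sf H}^s$, $q\in{\sf H}^{s+1}$, $m\in\mathbb R$ and $\gamma$.

The first equation takes values in exact primitive forms of class ${\sf H}^{s-2}$, and the second in functions of class ${\sf H}^{s-1}$. The third takes values in ${\cal Y}$. Indeed $H\wedge S=\eta\wedge S_0+H\wedge D\gamma$, and both terms integrate to zero on each component of $U$ by Stokes' theorem. These Sobolev spaces are Banach algebras, so the equations are analytic in $\epsilon$ and in the unknowns, near $\eta=0$ and $\rho=1$. All the operators commute with $\Gamma$, and we restrict to fields with the appropriate transformation law.

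At $\epsilon=0$ there is the solution $(\eta,q,m,\gamma)=(0,0,1,0)$. By (\ref{lin}), the linearization there is
\begin{equation}
(\dot\eta,\dot q,\dot m,\dot\gamma)\ \mapsto\ \big(-\Delta\dot\eta\ ,\ \ -\Delta\dot q-\dot m+4a(\dot\eta)\ ,\ \ {\cal P}\dot\gamma+\dot\eta\wedge S_0\big)\ .
\end{equation}
This is an isomorphism. The first entry determines $\dot\eta$, the second then determines $\dot q$ and $\dot m$, and the third determines $\dot\gamma$.

The analytic implicit function theorem now gives a solution that is analytic in $\epsilon$ near zero. By (\ref{remove}) it solves (\ref{sys}). At first order, (\ref{gf}) and (\ref{lin}) give $\Delta\dot\eta=\Delta\tilde K$, so that $\eta=\epsilon\tilde K+O(\epsilon^2)$.

\medskip

We have thus proved our first result. \emph{Consider the data of section \ref{sec:smeared}, and let $U\supset\Sigma$ satisfy (\ref{nokill}). For all sufficiently large $L$ there is a $\Gamma$-equivariant solution of (\ref{ps}) and (\ref{bianchi}) on $M_6$, with the given $F_0$ and $[H]$, such that $S-\delta$ is the exterior derivative of a current supported in $\bar U$. Outside $\bar U$ the solution is smooth and has no sources. The data $\eta$, $q$, $m$ in (\ref{phys}) are power series in $\epsilon$ that converge in ${\sf H}^s$, and $\eta=\epsilon K+O(\epsilon^2)$ outside $U$.}

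In particular, Gauss' law on any surface outside $\bar U$ measures exactly the charges of the localized O6-planes and D6-branes. At first order the warping, dilaton and complex structure outside $U$ are determined by $a(K)$ and by the $(2,1)$ part of $K$, as in \cite{mpqt}. The higher orders depend on the choices made inside $U$.

\section{Thin sources on tori}\label{sec:tori}

The previous argument does not say how fast $U$ may shrink as $L$ grows. We will now obtain a rate when $M_6=T^6$ and the $\Sigma_p$ are flat tori. We no longer assume (\ref{nokill}).

We fix a H\"older exponent $0<\alpha<1$, and call $R$ the radius of the sources in the metric $g_0$. Constants $C$ may depend on $\alpha$ and on the data of section \ref{sec:smeared}, but not on $R$ or $\epsilon$.

\subsection{The source}\label{sub:source}

The idea is to distribute the charge of each $\Sigma_p$ over nearby tori on which both $\omega$ and $H$ vanish. This solves (\ref{constraint}) identically. Such tori are found as in \cite{mclean}, but we need to follow their dependence on $H$.

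Near $\Sigma_p$ choose flat coordinates with $\Sigma_p=\{y=0\}$, $\omega=dx^i\wedge dy^i$ and $\Omega_0=i\,dz^1\wedge dz^2\wedge dz^3$. Let $t$ range over a small fixed ball in $\mathbb R^3$, and let $u$ be a function on $\Sigma_p$ of zero mean. The graph $y=t+\nabla u(x)$ is Lagrangian. The form $H_0+\eta$ vanishes on it if
\begin{equation}\label{leaf}
\Delta_{\Sigma_p}u+\det(\nabla^2u)+h(u,t;\eta)=0\ ,
\end{equation}
where $h\,d^3x$ is the pull-back of $\eta$. Explicitly, $h$ is a sum of components of $\eta(x,t+\nabla u)$ times minors of $\nabla^2u$. The left hand side of (\ref{leaf}) has zero mean for every $u$, since the graph is homologous to $\Sigma_p$ and $\eta$ is exact.

Let $\eta$ be small in $C^{1,\alpha}$, and let $u$ lie in a small ball of $C^{2,\alpha/2}$. As a map into $C^{0,\alpha/2}$, $h$ is continuously differentiable in $(u,t)$, with derivatives bounded by $C\|\eta\|_{C^{1,\alpha}}$. It is also linear in $\eta$, and bounded by $C\|\eta\|_{C^{0,\alpha}}$. Inverting $\Delta_{\Sigma_p}$ therefore turns (\ref{leaf}) into a contraction. Its unique small solution $u_t$ is $C^1$ in $t$. In the $C^{2,\alpha/2}$ norm it obeys
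\begin{equation}
\|\partial_tu_t\|\le C\|\eta\|_{C^{1,\alpha}}\ ,\qquad\|u_t(\eta)-u_t(\eta')\|\le C\|\eta-\eta'\|_{C^{0,\alpha}}\ ,\qquad u_t(0)=0\ .
\end{equation}

By the first bound, the graphs foliate a fixed neighborhood of $\Sigma_p$. Let $t=Y_\eta(x,y)$ label the leaf through a point. Then $Y_\eta$ is $C^1$, and
\begin{equation}\label{Y}
|dY_\eta|\le C\ ,\qquad|Y_\eta-Y_{\eta'}|\le C\|\eta-\eta'\|_{C^{0,\alpha}}\ ,\qquad Y_0=y\ .
\end{equation}
Choose a smooth radial function $f\ge0$, supported in the unit ball and with integral one. We define
\begin{equation}\label{source}
S(\eta)=\sum_pn_p\,Y_{\eta,p}^*\,\tau_R\ ,\qquad\tau_R=R^{-3}f(t/R)\,d^3t\ .
\end{equation}
Each term is weakly closed, and is a multiple of the conormal three-form to leaves on which $\omega$ and $H$ vanish. So each term satisfies (\ref{constraint}) by itself. This is why intersections cause no difficulty.

Suppose further that $\|\eta\|_{C^{0,\alpha}}/R$ and $\|\eta'\|_{C^{0,\alpha}}/R$ are small. Then (\ref{Y}) shows that $S(\eta)$ is supported in the set $U_{2R}$ of points within distance $2R$ of $\Sigma$. It also gives
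\begin{equation}\label{Sest}
|S(\eta)|\le CR^{-3}\ ,\qquad S(\eta)-S(\eta')=d\beta\ ,\quad|\beta|\le CR^{-3}\|\eta-\eta'\|_{C^{0,\alpha}}\ .
\end{equation}
Here $\beta$ comes from the homotopy formula, applied to the linear interpolation between $Y_{\eta'}$ and $Y_\eta$. It too is supported in $U_{2R}$. Taking $\eta'=0$, we see that $S(\eta)-\delta$ is the derivative of a current supported in $U_{2R}$. In particular $H_0-S(\eta)$ is exact and primitive.

\subsection{The field of a tube}

We need one estimate on the Green operator of $T^6$. If a form $\beta$ is bounded and supported in $U_{2R}$, then
\begin{equation}\label{green}
\|\Delta^{-1}\beta\|_{C^{n,\alpha}}\le CR^{2-n-\alpha}\sup|\beta|\ ,\qquad n=0,1\ .
\end{equation}

To see this, normalize $\sup|\beta|=1$. The $l$-th derivatives of the Green function are bounded by $Cr^{-4-l}$ at distance $r$. A ball of radius $r$ meets $U_{2R}$ in volume at most $Cr^3\min(r,R)^3$. Summing over dyadic shells gives $|\Delta^{-1}\beta|\le CR^2$ and $|\nabla\Delta^{-1}\beta|\le CR$. Interpolating between these proves the case $n=0$.

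For $n=1$, compare $\nabla\Delta^{-1}\beta$ at two points a distance $\ell\le R$ apart. The shells with $r\le2\ell$ contribute at most $C\ell$ to the difference. On the others we use second derivatives of the Green function, and get $C\ell(1+\log(R/\ell))$. The total is at most $C\ell^\alpha R^{1-\alpha}$. For $\ell>R$ the same bound follows from $|\nabla\Delta^{-1}\beta|\le CR$.

\subsection{Full solution}\label{sub:fix}

We take $W=b(\eta)$ and $S=S(\eta)$. By (\ref{lin}), equations (\ref{gf}) and (\ref{sysq}) say that $w=(\eta,q)$ is a fixed point of $T=T_0+T_1$, where
\begin{equation}
\begin{split}
T_0(w)&=\Big(\Delta^{-1}\big[DN+\epsilon m\eta\big]\ ,\ \Delta^{-1}\big[4a(\eta)+N'\big]\Big)\ ,\\
T_1(w)&=\Big(\epsilon m\,\Delta^{-1}\big[H_0-S(\eta)\big]\ ,\ 0\Big)\ .
\end{split}
\end{equation}
The nonlinear terms are
\begin{equation}
\begin{split}
N&=\Theta_\epsilon-\im\Omega_0-\hat H'(\eta)-2b(\eta)\eta\ ,\\
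N'&=\dv(\rho k^2\nabla q-\nabla_0q)-\tfrac\epsilon2k^2|dq|^2+\rho^4k^4-4a(\eta)-m\rho^{-3}\ ,
\end{split}
\end{equation}
where $\nabla_0$ is the gradient of $g_0$. The divergence is the same for $g$ and $g_0$, since they share the volume form. We define $m=m(w)$ by requiring $N'$ to have zero mean; in particular $m(0)=1$. The first component of $T(w)$ is again exact and primitive.

We will use two norms,
\begin{equation}
\|w\|_n=\|\eta\|_{C^{n,\alpha}}+\kappa\|q\|_{C^{n+1,\alpha}}\ ,\qquad n=0,1\ .
\end{equation}
The constant $\kappa$ is chosen so that the linear map $w\mapsto(0,4\Delta^{-1}a(\eta))$ has norm at most $1/4$ in both. By the Schauder estimates, $\Delta^{-1}D$ is bounded on $C^{n,\alpha}$, and $\Delta^{-1}\dv$ maps $C^{n,\alpha}$ to $C^{n+1,\alpha}$.

All the other terms in $T_0$ are built from smooth functions of $(\eta,q,dq)$. They vanish at $w=0$, and their derivatives there are $O(\epsilon)$. For $m(w)-1$ this uses $k^4=1+4a+O(\eta^2)$. Their Lipschitz constant in either norm is thus at most $C(\epsilon+\|w\|_1+\|w'\|_1)$.

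The relevant small parameter is
\begin{equation}
\lambda\equiv\epsilon R^{-2-\alpha}\ .
\end{equation}
Indeed, for small $w$ in the range of section \ref{sub:source}, (\ref{Sest}) and (\ref{green}) give
\begin{equation}\label{T1}
\|T_1(w)\|_n\le C_1\lambda R^{1-n}\ ,\qquad\|T_1(w)-T_1(w')\|_0\le C\lambda\|w-w'\|_0\ .
\end{equation}
For the second bound we wrote $\Delta^{-1}d\beta=d\Delta^{-1}\beta$, and used (\ref{green}) with $n=1$.

Now consider the set
\begin{equation}
{\cal B}=\big\{w:\ \|w\|_0\le2C_1\lambda R\ ,\ \ \|w\|_1\le2C_1\lambda\big\}\ .
\end{equation}
For $\lambda$ small, ${\cal B}$ lies in the range of section \ref{sub:source}. Since $\epsilon\le\lambda$, the map $T_0$ has Lipschitz constant at most $1/2$ on ${\cal B}$, in both norms. It also satisfies $T_0(0)=0$. So (\ref{T1}) shows that $T$ maps ${\cal B}$ to itself, and that it is a contraction for $\|\cdot\|_0$. The set ${\cal B}$ is complete in this norm, because H\"older bounds survive uniform limits.

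Hence $T$ has a unique fixed point in ${\cal B}$. It is $\Gamma$-equivariant, since $T$ commutes with $\Gamma$. By (\ref{remove}) it solves (\ref{sys}).

Finally, we compare with the first-order solution. The first component of $T$ has Lipschitz constant $O(\lambda)$. So $\eta$ differs from $\epsilon\Delta^{-1}(H_0-S(0))$ by at most $C\lambda^2R$. Moreover $f$ is radial, so Newton's theorem in the three transverse directions shows that $\Delta^{-1}(\delta-S(0))$ is a constant of order $R^2$ outside the tubes.

\medskip

This proves our second result. \emph{Consider the data of section \ref{sec:smeared}, with $M_6=T^6$ and flat $\Sigma_p$, and let $0<\alpha<1$. There are $R_0,\lambda_0>0$ such that, whenever $R\le R_0$ and $\epsilon\le\lambda_0R^{2+\alpha}$, equations (\ref{ps}) and (\ref{bianchi}) have a $\Gamma$-equivariant solution with the given $F_0$ and $[H]$. Its source (\ref{source}) is supported in $U_{2R}$ and carries the charges of $\delta$. Outside $U_{2R}$ the solution is smooth and has no sources. It satisfies}
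\begin{equation}\label{final}
\begin{aligned}
|\eta|+|q|+|dq|+|m-1|&\le C\epsilon R^{-1-\alpha}&&\text{on }T^6\ ,\\
|\eta-\epsilon K|&\le C\big(\epsilon^2R^{-3-2\alpha}+\epsilon R^2\big)&&\text{outside }U_{2R}\ .
\end{aligned}
\end{equation}

This applies to the $T^6/(\mathbb Z_3\times\mathbb Z_3)$ model of \cite{dgkt} and to the $T^6/(\mathbb Z_2\times\mathbb Z_2)$ model of \cite{mpqt,aw}, both at the orbifold point.

\subsection{Physical properties}

Take $R=\epsilon^\sigma$ with $0<\sigma<1/2$, and choose $\alpha$ so that $\sigma(2+\alpha)<1$. Then $\lambda\to0$ as $L\to\infty$, so the solution exists for all large $L$. The proper radius of the tubes is of order
\begin{equation}
LR\ \sim\ L^{1-4\sigma}\ \sim\ g_s^{(4\sigma-1)/3}\ .
\end{equation}
For $\sigma>1/4$ this goes to zero in string units. As $\sigma\to1/2$ the exponent of $g_s$ tends to $1/3$, as announced in the introduction.

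For $1/4<\sigma<1/3$ and $\alpha$ small, the second error in (\ref{final}) is $o(\epsilon)$. In this range the first-order form $\epsilon K$, computed with delta-function sources, approximates an exact solution uniformly down to distances below the string length.

By (\ref{phys}) and (\ref{final}), the metric, warping and dilaton agree with (\ref{smeared}) up to factors $1+o(1)$, uniformly on $T^6$. So the coupling is weak everywhere. The squared masses $M_i^2$ of the spin-two fields are the min-max values of \cite{be}
\[
\int\sqrt{g_6}\,e^{4A-2\phi}|du|^2_{g_6}\ \Big/\int\sqrt{g_6}\,e^{2A-2\phi}u^2\ .
\]
Let $e_i$ be the eigenvalues of $\Delta$ on $\Gamma$-invariant functions. The uniform bounds then give
\begin{equation}
\frac{M_i^2}{\mu^2}=4e_i\,L^4\,\big(1+o(1)\big)\ .
\end{equation}
Thus the hierarchy between the Kaluza--Klein and AdS scales survives the full backreaction of these sources. The same argument applies to the solutions of section \ref{sec:gen}.

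\appendix

\section{Forms}\label{app}

We list here the identities used in the main text. Let $H=k\,\re\Omega$, and let $f$ be a function. At any point there is an orthonormal frame in which
\[
\omega=dx^i\wedge dy^i\ ,\quad\Omega=dz^1\wedge dz^2\wedge dz^3\ ,\quad df=|df|\,dx^1\ .
\]
In this frame $Idf=|df|\,dy^1$ and $X_f=-|df|\,\partial_{y^1}$. With $\varpi=dx^2\wedge dy^3+dy^2\wedge dx^3$, one has
\[
\iota_{X_f}H=k|df|\,\varpi\ ,\qquad df\wedge H=-k|df|\,dx^1\wedge dy^1\wedge\varpi\ .
\]
For any vector $V$, one-form $\beta$ and two-form $P$, direct substitution gives
\begin{gather}
\omega\wedge\iota_VH=-(\iota_V\omega)\wedge H\ ,\qquad\Lambda(df\wedge H)=-\iota_{X_f}H\ ,\label{A1}\\
\iota_{X_f}\re\Omega=\iota_{\nabla f}\im\Omega\ ,\qquad k^2H\wedge Idf=df\wedge\hat H\ ,\label{A2}\\
df\wedge\iota_VH\wedge H=-2k^2g(V,X_f)\,\vol\ ,\label{A3}\\
\tfrac12I\beta\wedge\omega^2=*\beta\ ,\qquad\Lambda d(I\beta)=\dv\,\beta^\sharp\ ,\label{A4}\\
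P\wedge df\wedge Idf\wedge\omega=\big(|df|^2\Lambda P-P(X_f,\nabla f)\big)\vol\ .\label{A5}
\end{gather}
The second identity in (\ref{A4}) is the exterior derivative of the first, using $d\omega=0$.

Finally, let $\chi$ be a primitive $(2,1)$-form and $P$ a primitive two-form. The Hodge star acts as
\begin{equation}\label{A6}
*\Omega=-i\Omega\ ,\qquad*\chi=i\chi\ ,\qquad*(\omega\wedge P)=-P^{1,1}+P^{2,0}+P^{0,2}\ ,
\end{equation}
and $d^\dagger=-*d\,*$.

\end{document}
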